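\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global Minimality of Multi-Solitons of the Focusing Nonlinear Schr\"odinger and Modified Korteweg-de Vries Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_0,I_1,\dots$ be the polynomial conserved quantities of the scalar or vector focusing nonlinear Schr\"odinger equation
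\[
iq_t+q_{xx}+2|q|^2q=0 .
\]
We solve, for every $n$, the problem of minimizing $I_{2n}$ over $H^n(\R)$ with $I_0,\dots,I_{2n-1}$ prescribed. Whenever the constraints can be met, the minimum is attained, and the minimizers are exactly the multi-solitons of degree at most $n$ with one uniquely determined spectrum. Breathers and multiple-pole solutions are included. The excess of $I_{2n}$ over its minimum is an explicit square, it controls the squared $H^n$ distance to the multi-solitons, and every minimizing sequence approaches the set of minimizers. The minimization problem for the real modified Korteweg-de Vries equation is solved as a special case.
\end{abstract}

\section{Introduction}

We consider the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0,\qquad q(x,t)\in\C^d,\quad x\in\R,
\end{equation}
and the real focusing modified Korteweg-de Vries (mKdV) equation
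\begin{equation}\label{mkdv}
q_t+q_{xxx}+6q^2q_x=0 .
\end{equation}
Equation \eqref{nls} was integrated by Zakharov and Shabat \cite{ZS} for $d=1$ and by Manakov \cite{Man} in the vector case. The two equations share a sequence of conserved quantities. With $D=-i\partial_x$, these are
\begin{equation}\label{Ij}
I_j(q)=\int q^*\rho_j\,dx,\qquad \rho_0=q,\quad \rho_{j+1}=D\rho_j-\sum_{k+l=j-1}(q^*\rho_l)\rho_k .
\end{equation}
The first three are the mass $\int|q|^2$, the momentum $\int q^*Dq$ and the energy $\int(|q'|^2-|q|^4)$. The natural domain of $I_0,\dots,I_{2n}$ is $H^n=H^n(\R;\C^d)$. Our subject is the problem
\begin{equation}\label{problem}
\text{minimize $I_{2n}$ over $H^n$, with $I_0,\dots,I_{2n-1}$ prescribed.}
\end{equation}

Problems of this kind go back to the work of Lax \cite{Lax} on the Korteweg-de Vries (KdV) equation. Maddocks and Sachs \cite{MS} showed that KdV $n$-solitons are local constrained minimizers, and deduced their orbital stability. Whether they are global minimizers was settled only recently, by Albert and Nguyen \cite{AN} for $n=2$ and by Laurens \cite{Lau} for all $n$. Laurens also showed that there are feasible KdV constraints for which the infimum is not attained. A different global characterization, in which the eigenvalues are prescribed, is due to Killip and Visan \cite{KV}.

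For \eqref{nls} and \eqref{mkdv}, the case $n=1$ of \eqref{problem} is classical \cite{Nagy,CL}. For $n\geq2$ the second variation has been studied by Kapitula \cite{Kap} for NLS multi-solitons, by Alejo and Mu\~noz \cite{AM} for mKdV breathers, by Le Coz and Wang \cite{LW} for mKdV multi-solitons, and by Ling and Su \cite{LS} for vector multi-solitons. These results are local. Koch and Tataru \cite{KT} proved, for $d=1$, that all multi-solitons are uniformly stable in $H^s$ for $s>-1/2$. They use energies which are minimized by multi-solitons among functions with \emph{prescribed eigenvalues}. In \eqref{problem} a competitor may have any number of eigenvalues, anywhere in the upper half plane $\C_+$. The argument of \cite{Lau} depends on the KdV spectral parameters being real, and to our knowledge \eqref{problem} has remained open for every $n\geq2$.

To state the solution, let $\Pol_N$ be the set of monic polynomials of degree $N$ with all zeros in $\C_+$, so that $\Pol_0=\{1\}$. For $p=\prod_{k=1}^N(\zeta-\zeta_k)\in\Pol_N$ put
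\[
I_j[p]=\frac{2}{j+1}\sum_{k=1}^N\Im\zeta_k^{j+1}.
\]
Let $\M_p$ be the set of multi-solitons with spectrum $\zeta_1,\dots,\zeta_N$. It is given by an explicit formula in Definition \ref{def:ms}, and repeated zeros are allowed.

\begin{thm}\label{main}
Let $n\geq1$ and $q\in H^n$. There is a unique $p\in\Pol_0\cup\dots\cup\Pol_n$ such that
\begin{equation}\label{match}
I_j(q)=I_j[p],\qquad 0\leq j\leq 2n-1 .
\end{equation}
Moreover $I_{2n}(q)\geq I_{2n}[p]$, with equality if and only if $q\in\M_p$. The set $\M_p$ is non-empty and all its elements satisfy \eqref{match}. Hence every feasible instance of \eqref{problem} has minimizers, and they form exactly one of the sets $\M_p$.
\end{thm}

The next two theorems describe approximate minimizers. We write $|p-p'|$ for the distance between coefficient vectors.

\begin{thm}\label{coercive}
For each compact $\mathcal K\subset\Pol_n$ there is a constant $C$ with the following property. Let $q\in H^n$ satisfy \eqref{match} with $p\in\mathcal K$, and put $\delta^2=I_{2n}(q)-I_{2n}[p]$. Then there are $p'\in\Pol_n$ and $Q\in\M_{p'}$ with
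\[
\|q-Q\|_{H^n}\leq C\delta,\qquad |p-p'|\leq C\delta^2 .
\]
\end{thm}

\begin{thm}\label{sequences}
Let $p\in\Pol_N$ with $N\leq n$. If $q_m\in H^n$ and $I_j(q_m)\to I_j[p]$ for $0\leq j\leq2n$, then $\dist_{H^n}(q_m,\M_p)\to0$.
\end{thm}

The main observation is that an explicit triangular change of variables turns the $I_j$ into the moments of a positive measure. This is the spectral measure of $q$ for a \emph{self-adjoint} operator $B_q$. Problem \eqref{problem} then becomes the extremal problem of Gaussian quadrature \cite{Akh}.

\begin{rem}
The operator $B_q$ is the real part of a triangular operator of the type studied by Brodskii and Liv\v sic \cite{BL}, and such operators were related to solitons in \cite{LA}. We also use the classical removal of solitons by a Darboux transformation. For $d=1$, Proposition \ref{near} below is essentially contained in \cite{KT}, and the orbital stability obtained in Corollary \ref{stab} is known from that paper. We prove everything we need directly, for all $d$.
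\end{rem}

In section 2 we express the conserved quantities as moments. Section 3 collects the properties of the multi-solitons, and section 4 proves Theorem \ref{main}. Theorems \ref{coercive} and \ref{sequences} are proved in section 5. Section 6 treats the mKdV equation and makes the case $n=2$ explicit.

\section{The Conserved Quantities as Moments}

We write $\langle f,g\rangle=\int g^*f\,dx$ on $L^2=L^2(\R;\C^d)$. For a function, $\|\cdot\|$ is the $L^2$ norm, and for a matrix it is the operator norm. For $q\in L^2$ define
\[
B_q=D+T_q,\qquad (T_qf)(x)=\frac i2\,q(x)\int\sgn(y-x)\,q(y)^*f(y)\,dy .
\]
The operator $T_q$ is bounded and symmetric, so $B_q$ is self-adjoint on $H^1$. We also use its rank one perturbations
\begin{align*}
L_qf&=B_qf+\tfrac i2\langle f,q\rangle q=Df+iq\int_x^\infty q^*f\,dy,\\
L_q^*f&=B_qf-\tfrac i2\langle f,q\rangle q=Df-iq\int_{-\infty}^x q^*f\,dy .
\end{align*}
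Let $\mu_q$ be the spectral measure of $B_q$ associated with the vector $q$, and let $s_j(q)=\int\xi^jd\mu_q$ be its moments.

\begin{lem}\label{regular}
If $k\geq1$ and $q\in H^k$, then $q$ lies in the domain of $B_q^k$, and $B_q^kq=D^kq+R_k(q)$. For each $l\geq0$ the map $R_k:H^{k-1+l}\to H^l$ is Lipschitz on bounded sets.
\end{lem}

\begin{proof}
By the Leibniz rule, the map $(u,v,f)\mapsto u(x)\int\sgn(y-x)v^*f\,dy$ is bounded from $(H^l)^3$ to $H^l$ for each $l\geq0$. Now use induction, with $R_1=T_qq$ and $R_{k+1}=DR_k+T_q(D^kq+R_k)$.
\end{proof}

This has three consequences. First, $s_{j+k}(q)=\langle B_q^jq,B_q^kq\rangle$ is Lipschitz on bounded subsets of $H^n$ for $j,k\leq n$. Second, by induction, bounds on $s_0,s_2,\dots,s_{2k}$ give a bound on $\|q\|_{H^k}$. Third, let $q,r\in H^n$ range over a bounded subset of $H^{n-1}$, and let $\varpi,\varpi'$ range over a bounded set of monic polynomials of degree $n$. Then
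\begin{equation}\label{elliptic}
\|q-r\|_{H^n}\lesssim\|\varpi(B_q)q-\varpi'(B_r)r\|+|\varpi-\varpi'|+\|q-r\| .
\end{equation}
Indeed, Lemma \ref{regular} gives this with $\|q-r\|_{H^{n-1}}$ as the last term, and interpolation reduces that term to $\|q-r\|$.

\begin{lem}\label{trace}
For Schwartz $q$ we have the identity of formal series
\begin{equation}\label{tan}
\sum_{j\geq0}s_j(q)\zeta^{-j-1}=2\tan\Big(\frac12\sum_{j\geq0}I_j(q)\zeta^{-j-1}\Big).
\end{equation}
\end{lem}

\begin{proof}
The formal series $b=-\sum_k\zeta^{-k-1}(L_q^*)^kq$ has Schwartz coefficients and solves $(L_q^*-\zeta)b=q$. With $\alpha=1+i\int_{-\infty}^xq^*b\,dy$, this equation reads
\begin{equation}\label{ZS}
Db=\zeta b+q\alpha,\qquad D\alpha=q^*b .
\end{equation}
Hence $\rho=-b/\alpha$ satisfies $\zeta\rho=q+D\rho-(q^*\rho)\rho$, which means that $\rho=\sum\rho_j\zeta^{-j-1}$. Since $(\log\alpha)'=-iq^*\rho$, the value of $\alpha$ at $x=+\infty$ is
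\[
\alpha_\infty=\exp\Big(-i\sum I_j\zeta^{-j-1}\Big).
\]
On the other hand, $\alpha_\infty=1+i\langle b,q\rangle$, and so $(B_q-\zeta)b=\frac12(1+\alpha_\infty)q$. With $S=\sum s_j\zeta^{-j-1}$ this gives $\langle b,q\rangle=-\frac12(1+\alpha_\infty)S$. Therefore
\[
\alpha_\infty=\frac{2-iS}{2+iS}=\exp\big(-2i\arctan(S/2)\big).\qedhere
\]
\end{proof}

Thus $s_j-I_j$ is a universal polynomial in $I_0,\dots,I_{j-1}$. For example,
\begin{gather*}
s_0=I_0,\qquad s_1=I_1,\qquad s_2=I_2+\tfrac1{12}I_0^3,\qquad s_3=I_3+\tfrac14I_0^2I_1,\\
s_4=I_4+\tfrac14\big(I_0^2I_2+I_0I_1^2\big)+\tfrac1{120}I_0^5 .
\end{gather*}
In particular $I_0,\dots,I_{2n}$ are real and extend continuously to $H^n$, where these relations persist. Prescribing $I_0,\dots,I_{2n-1}$ is the same as prescribing $s_0,\dots,s_{2n-1}$, and $I_{2n}$ then differs from $s_{2n}$ by a constant.

For $q\in L^2$ and $\zeta\in\C_+$ put
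\[
m_q(\zeta)=\int\frac{d\mu_q(\xi)}{\xi-\zeta},\qquad a_q(\zeta)=\frac{2+im_q(\zeta)}{2-im_q(\zeta)} .
\]
Since $\Im m_q\geq0$, the function $a_q$ is holomorphic with $|a_q|\leq1$. It determines $\mu_q$, and $a_q(iy)\to1$ as $y\to\infty$. We have $\|T_q-T_r\|\leq(\|q\|+\|r\|)\|q-r\|$. By the resolvent identity, $a_q(\zeta)$ is therefore Lipschitz in $q$ on bounded subsets of $L^2$, locally uniformly in $\zeta$. The next lemma identifies $a_q$ as the reciprocal of the transmission coefficient, through the two properties that we need.

\begin{lem}\label{aq}
\begin{enumerate}
\item[(i)] If $p\in\Pol_N$ and $a_q/p$ is holomorphic in $\C_+$, then $L_q$ has an $N$-dimensional invariant subspace on which its characteristic polynomial is $p$.
\item[(ii)] Let $y_1^m<\dots<y_r^m$ have gaps tending to infinity, and let $q_m=\sum_iq^i(\cdot-y_i^m)$. Then $a_{q_m}\to\prod_ia_{q^i}$ locally uniformly in $\C_+$. The convergence is uniform for $(q^1,\dots,q^r)$ in compact subsets of $(L^2)^r$.
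\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\zeta$ be a zero of $2+im_q$ of order at least $k$, and put $f_j=(B_q-\zeta)^{-j}q$. Then $\langle f_j,q\rangle=m_q^{(j-1)}(\zeta)/(j-1)!$. Hence $(L_q-\zeta)f_1=0$ and $(L_q-\zeta)f_j=f_{j-1}$ for $2\leq j\leq k$. Take the span of these Jordan chains.

(ii) By Lipschitz continuity it suffices to treat fixed $q^i$ of compact support. For compactly supported $q$, the function $b=(1-im_q/2)^{-1}(B_q-\zeta)^{-1}q$ solves $(L_q^*-\zeta)b=q$. It yields the solution of \eqref{ZS} that equals $(b,\alpha)=(0,1)$ to the left of the support, and this solution has $\alpha=a_q(\zeta)$ to the right of the support. Across a gap between two supports, $\alpha$ is constant and $b$ decays like $e^{-x\Im\zeta}$. So the solution enters the $i$-th support with $b=o(1)$. By linearity it leaves with $b$ bounded and with $\alpha$ multiplied by $a_{q^i}(\zeta)$, up to an error $o(1)$.
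\end{proof}

\section{Properties of the Multi-Solitons}

A \emph{model} for $p\in\Pol_N$ is a pair $(\Lambda,c)$, consisting of an $N\times N$ matrix and a vector in $\C^N$, such that
\[
\Lambda-\Lambda^*=icc^*,\qquad \det(\zeta-\Lambda)=p(\zeta).
\]
Every $p$ has the triangular model
\begin{equation}\label{triangular}
c_k=\sqrt{2\Im\zeta_k},\qquad \Lambda_{kk}=\zeta_k,\qquad \Lambda_{kl}=ic_kc_l,\quad\Lambda_{lk}=0\quad(k<l).
\end{equation}
By Schur's theorem, every model is unitarily equivalent to one of this form. For a matrix $\Psi$ with $N$ columns we put
\[
Y[\Psi]=\int_{-\infty}^0e^{-is\Lambda}\Psi^*\Psi e^{is\Lambda^*}ds .
\]
This is the unique solution of $-i\Lambda Y+iY\Lambda^*=\Psi^*\Psi$. In particular $Y[c^*]=I$.

\begin{df}\label{def:ms}
Let $(\Lambda,c)$ be a model for $p$, and let $C$ be a $d\times N$ matrix with $Y[C]>0$. Put
\[
W(x)=Ce^{ix\Lambda^*},\qquad\Gamma(x)=Y[W(x)]=\int_{-\infty}^xW^*W\,dy,\qquad Q=W(I+\Gamma)^{-1}c .
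\]
The set of all functions $Q$ obtained in this way is $\M_p$. We set $\M_1=\{0\}$.
\end{df}

This is a normalized form of the matrix formula for multi-solitons in \cite{ADM}. The choice $C=ec^*$, with $e\in\C^d$ a unit vector, shows that $\M_p$ is non-empty. For $p=\zeta-\xi-i\eta$ we obtain the solitons $\eta\sech(\eta(x-x_0))e^{i\xi x}e$.

Let $p^\sharp(\zeta)=\overline{p(\bar\zeta)}$ and $\pi_p=(p+p^\sharp)/2$. Given a model, let $J=\Lambda-\frac i2cc^*$, which is Hermitian. The vector $c$ is cyclic for $J$, because an eigenvector of $J$ orthogonal to $c$ would give a real eigenvalue of $\Lambda$. Let $\mu_p$ be the spectral measure of $J$ associated with $c$, and put $m_p=c^*(J-\zeta)^{-1}c$. The determinant formula for rank one perturbations gives
\[
p=(1+\tfrac i2m_p)\det(\zeta-J),\qquad p^\sharp=(1-\tfrac i2m_p)\det(\zeta-J).
\]
Therefore
\begin{equation}\label{mp}
\det(\zeta-J)=\pi_p,\qquad\frac{2+im_p}{2-im_p}=\frac{p}{p^\sharp} .
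\end{equation}
So $\mu_p$ and $p$ determine each other, and $\mu_p$ has exactly $N$ atoms, located at the zeros of $\pi_p$. Expanding the logarithm of the second identity at infinity shows that the moments of $\mu_p$ and the numbers $I_j[p]$ are related by \eqref{tan}.

\begin{lem}\label{ms}
Every $Q\in\M_p$ lies in all $H^k$ and has $\mu_Q=\mu_p$. Hence $a_Q=p/p^\sharp$, $\pi_p(B_Q)Q=0$, and $I_j(Q)=I_j[p]$ for all $j$.
\end{lem}

\begin{proof}
Put $G=(I+\Gamma)^{-1}$ and $V=WG$, so that $Q=Vc$ and $G'=-V^*V$. Since $\Gamma(x)=e^{-ix\Lambda}Y[C]e^{ix\Lambda^*}$, we have $G(-\infty)=I$ and $G(+\infty)=0$. Thus $G=\int_x^\infty V^*V$, and $f\mapsto Vf$ is an isometry of $\C^N$ into $L^2$. Using $\Gamma'=-i\Lambda\Gamma+i\Gamma\Lambda^*$ and $\Gamma G=I-G$, we compute
\[
V'=iW\Lambda^*G+iV\Lambda(I-G)-iW(I-G)\Lambda^*G=iV\Lambda+Vcc^*G .
\]
This shows that $V\in H^k$ for all $k$. As $c^*G=\int_x^\infty Q^*V$, it also says that $L_QVf=V\Lambda f$. Therefore $B_QVf=VJf$, and $\mu_Q=\mu_p$.
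\end{proof}

For the converse we use the Darboux transformation. If $\Psi$ has $d+1$ rows, we split it into its first $d$ rows $W$ and its last row $\omega$, and write $\Psi=(W;\omega)$. When $Y[\Psi]>0$ we define
\[
F(\Psi)=W\,Y[\Psi]^{-1}\omega^* .
\]
Since $Y[\Psi]=Y[W]+Y[\omega]$, Definition \ref{def:ms} reads $Q=F(Ce^{ix\Lambda^*};c^*)$.

\begin{lem}\label{removal}
Let $q\in L^2$. Suppose $L_q$ has a finite-dimensional invariant subspace $K\subset H^1$ on which its characteristic polynomial is $p\in\Pol_N$. Then there are a model $(\Lambda,c)$ for $p$, a function $q_0\in L^2$, and a solution $\Psi=(W;\omega)$ of
\begin{equation}\label{linear}
W'=iW\Lambda^*+q_0\omega,\qquad\omega'=-q_0^*W,
\end{equation}
such that $Y[\Psi(x)]>0$ for all $x$, and
\[
q=q_0+F(\Psi),\qquad\|q_0\|^2=\|q\|^2-I_0[p].
\]
Moreover $\Psi\to(0;c^*)$ as $x\to-\infty$, and $Y[\Psi]^{-1}\to0$ as $x\to+\infty$. If $\|q\|^2=I_0[p]$, then $q\in\M_p$.
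\end{lem}

\begin{proof}
Let the columns of $V$ be an orthonormal basis of $K$, let $\Lambda$ be the matrix of $L_q$ in this basis, and let $c=\int V^*q$. Then $(\Lambda,c)$ is a model, and $|c|^2=2\Im\tr\Lambda=I_0[p]$. With $w=\int_x^\infty q^*V$ and $G=\int_x^\infty V^*V$, we have
\begin{equation}\label{Vw}
V'=iV\Lambda+qw,\qquad w'=-q^*V .
\end{equation}
It follows that
\begin{equation}\label{first}
V^*V+w^*w=-iG\Lambda+i\Lambda^*G,
\end{equation}
since both sides have the same derivative and vanish at $+\infty$.

We claim that $G(x)>0$ for every $x$. The elements of $K$ that vanish on $(x,\infty)$ form an $L_q$-invariant subspace. If it were non-trivial, it would contain an eigenfunction $Vf$. Then $(Vf,wf)$ would solve a linear system of ordinary differential equations and vanish on $(x,\infty)$, hence everywhere. This is impossible.

Put $Y=G^{-1}$, $W=VY$, $\omega=wY$ and $q_0=q-VYw^*$. Then $Y'=W^*W$, and \eqref{first} becomes $W^*W+\omega^*\omega=-i\Lambda Y+iY\Lambda^*$. So $Y=Y[\Psi]$ and $q-q_0=F(\Psi)$. Next,
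\begin{align*}
W'&=iV\Lambda Y+q\omega+V(-i\Lambda Y+iY\Lambda^*-\omega^*\omega)=iW\Lambda^*+q_0\omega,\\
\omega'&=-q^*W+wW^*W=-q_0^*W .
\end{align*}
The stated limits follow from $V(-\infty)=0$, $w(-\infty)=c^*$, $G(-\infty)=I$ and $G(+\infty)=0$. By \eqref{Vw},
\[
(wYw^*)'=|q_0|^2-|q|^2 .
\]
The function $wYw^*$ tends to $|c|^2$ at $-\infty$. The Cauchy-Schwarz inequality gives $|wf|^2\leq f^*Gf\int_x^\infty|q|^2$, so $wYw^*\leq\int_x^\infty|q|^2$, which tends to $0$ at $+\infty$. This proves the formula for $\|q_0\|^2$.

If $q_0=0$, then $\omega=c^*$ and $W=Ce^{ix\Lambda^*}$ for some $C$. Then $Y=I+\Gamma$ and $Y^{-1}\to0$, so $\Gamma(x)>0$ for large $x$. Hence $Y[C]>0$ and $q\in\M_p$.
\end{proof}

If $a_q=p/p^\sharp$, then $\mu_q=\mu_p$ and so $\|q\|^2=I_0[p]$. Lemmas \ref{aq}, \ref{ms} and \ref{removal} therefore give
\begin{equation}\label{blaschke}
\M_p=\{q\in L^2:\ a_q=p/p^\sharp\}.
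\end{equation}
This agrees with the spectral definition of multi-solitons used in \cite{KT}.

\section{Global Minimality}

We prove Theorem \ref{main} in the following more precise form.

\begin{prop}\label{square}
Let $q\in H^n$, and let $K$ be the span of $q,B_qq,\dots,B_q^{n-1}q$. There is a unique $p$ of degree at most $n$ satisfying \eqref{match}. Its degree is $\dim K$, and
\begin{equation}\label{identity}
I_{2n}(q)-I_{2n}[p]=\dist_{L^2}(B_q^nq,K)^2=\|\pi_p(B_q)q\|^2 .
\end{equation}
This quantity vanishes if and only if $q\in\M_p$.
\end{prop}

\begin{proof}
We may assume $q\neq0$. Write $B=B_q$ and $N=\dim K$, and let $\Pi$ be the orthogonal projection onto $K$. By Lemma \ref{regular}, $K\subset H^1$. On $K$ define
\[
J=\Pi B,\qquad c=q,\qquad\Lambda=J+\tfrac i2cc^*=\Pi L_q .
\]
Then $J$ is Hermitian, and
\begin{equation}\label{krylov}
J^kc=B^kq\quad(0\leq k<n),\qquad J^nc=\Pi B^nq .
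\end{equation}
In particular $c$ is cyclic for $J$. If $\Lambda f=\zeta f$, then $\Im\zeta\,|f|^2=\frac12|c^*f|^2$. If this vanished, $f$ would be an eigenvector of $J$ orthogonal to $c$, so $f=0$. Thus $p=\det(\zeta-\Lambda)$ belongs to $\Pol_N$, and $(\Lambda,c)$ is a model for it.

By \eqref{krylov}, we have $\langle J^jc,J^kc\rangle=\langle B^jq,B^kq\rangle$ for $j\leq n$ and $k\leq n-1$. So $\mu_p$ and $\mu_q$ have the same moments up to order $2n-1$, which is \eqref{match}. For the next moment,
\[
I_{2n}(q)-I_{2n}[p]=\|B^nq\|^2-\|J^nc\|^2=\|(1-\Pi)B^nq\|^2 .
\]
If $N=n$, then \eqref{krylov} and the Cayley-Hamilton theorem give
\[
\pi_p(B)q=\pi_p(J)c+(1-\Pi)B^nq=(1-\Pi)B^nq .
\]
If $N<n$, the vectors spanning $K$ are linearly dependent. Then $K$ is invariant under $B$, and all terms in \eqref{identity} vanish. This proves \eqref{identity}.

For uniqueness, suppose $p$ and $\tilde p$ both have degree at most $n$ and satisfy \eqref{match}. Then $\mu_p-\mu_{\tilde p}$ has at most $2n$ atoms, and its first $2n$ moments vanish. Hence it is zero, and $p=\tilde p$ by \eqref{mp}.

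Finally, suppose the quantity \eqref{identity} vanishes. Then $K$ is invariant under $B$. It contains $q$, so it is invariant under $L_q$, which acts on it as $\Lambda$. Since $\|q\|^2=I_0[p]$, Lemma \ref{removal} gives $q\in\M_p$. The converse is Lemma \ref{ms}.
\end{proof}

\begin{rem}\label{hankel}
The Gram matrix of $q,\dots,B_q^nq$ is the Hankel matrix $(s_{j+k})_{0\leq j,k\leq n}$. We have thus obtained a sequence of sharp polynomial inequalities among the conserved quantities,
\[
\det(s_{j+k}(q))_{0\leq j,k\leq n}\geq0\qquad(q\in H^n),
\]
with equality exactly for the multi-solitons of degree at most $n$. When $\dim K=n$, the matrix of $\Lambda$ in the basis $B_q^kq$ is
\begin{equation}\label{explicit}
(s_{j+k})^{-1}\big(s_{j+k+1}+\tfrac i2s_js_k\big),\qquad0\leq j,k<n .
\end{equation}
So $p$ is an explicit rational function of the constraints. It is smooth wherever $(s_{j+k})_{j,k<n}$ is positive definite. This holds at $I_j=I_j[p]$ for every $p\in\Pol_n$, since $\mu_p$ has $n$ atoms.
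\end{rem}

\section{Analysis Near the Minimizers}

Fix closed discs $Z$ and $Z_1$ in $\C_+$, with $Z$ in the interior of $Z_1$, and let $\kappa=\min_{Z_1}\Im\zeta$. In Lemma \ref{matrix} and Proposition \ref{near}, the matrix $\Lambda$ has its spectrum in $Z$, and implicit constants depend only on $Z$, $Z_1$, $N$ and $d$. They do not depend on the separation of the eigenvalues.

Let $Z_1^*$ be the reflection of $Z_1$ in the real axis. For a square matrix function $U$, holomorphic near $Z_1^*$, put $\|U\|_*=\max_{Z_1^*}\|U(\lambda)\|$ and
\[
U\bullet\Psi=\frac1{2\pi i}\oint_{\partial Z_1^*}U(\lambda)\Psi(\lambda-\Lambda^*)^{-1}d\lambda .
\]
If $U=\sum U_k\lambda^k$ is a polynomial, then $U\bullet\Psi=\sum U_k\Psi(\Lambda^*)^k$. By polynomial approximation, $(U_1U_2)\bullet\Psi=U_1\bullet(U_2\bullet\Psi)$ in general, and $u\bullet\Psi=\Psi u(\Lambda^*)$ for scalar $u$. If $S$ is invertible and commutes with $\Lambda^*$, then $Y[\Psi S]=S^*Y[\Psi]S$ and $F(\Psi S)=F(\Psi)$. Hence
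\begin{equation}\label{scalar}
F(u\bullet\Psi)=F(\Psi)\qquad\text{for scalar $u$ without zeros in $Z_1^*$.}
\end{equation}

\begin{lem}\label{matrix}
Suppose $Y=Y[\Psi]>0$. Then
\begin{enumerate}
\item[(a)] $\|(U\bullet\Psi)Y^{-1/2}\|\lesssim\|U\|_*$, and in particular $\|\Psi Y^{-1/2}\|\lesssim1$;
\item[(b)] $Y[\Psi e^{-is\Lambda^*}]\lesssim e^{-2\kappa s}Y$ for $s\geq0$.
\end{enumerate}
If $\|U-I\|_*$ is sufficiently small, then also
\begin{enumerate}
\item[(c)] $\|Y^{-1/2}Y[U\bullet\Psi]Y^{-1/2}-I\|\lesssim\|U-I\|_*$;
\item[(d)] $|F(U\bullet\Psi)-F(\Psi)|\lesssim\|U-I\|_*$, when $\Psi$ has $d+1$ rows.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=Y^{-1/2}\Lambda Y^{1/2}$ and $\Phi=\Psi Y^{-1/2}$. The equation for $Y$ becomes $\Phi^*\Phi=-i(A-A^*)$. The trace of this non-negative matrix is $2\Im\tr\Lambda$, so $\Phi$ and $A-A^*$ are bounded. In an orthonormal basis where $A$ is triangular, its diagonal entries lie in $Z$ and its other non-zero entries are entries of $A-A^*$. So $A$ is bounded. By Cramer's rule, $(\lambda-A^*)^{-1}$ is bounded on $\partial Z_1^*$. By Cauchy's formula, $\|e^{-isA^*}\|\lesssim e^{-\kappa s}$ for $s\geq0$.

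Now (a) and (b) follow from
\begin{gather*}
\Phi_U:=(U\bullet\Psi)Y^{-1/2}=\frac1{2\pi i}\oint U(\lambda)\Phi(\lambda-A^*)^{-1}d\lambda,\\
Y[\Psi e^{-is\Lambda^*}]=Y^{1/2}e^{isA}e^{-isA^*}Y^{1/2}.
\end{gather*}
By (a), $\|\Phi_U-\Phi\|\lesssim\|U-I\|_*$. Statement (c) follows, since
\[
Y^{-1/2}Y[U\bullet\Psi]Y^{-1/2}=\int_{-\infty}^0e^{-isA}\Phi_U^*\Phi_Ue^{isA^*}ds .
\]
Finally, $F(U\bullet\Psi)$ is the product of the upper block of $\Phi_U$, the inverse of this last matrix, and the adjoint of the last row of $\Phi_U$. This gives (d).
\end{proof}

We first apply the lemma to a multi-soliton $Q$. Let $\gamma_1(x)\leq\dots\leq\gamma_N(x)$ be the eigenvalues of $\Gamma(x)$. By (b) and the min-max principle, $\gamma_j(x-s)\lesssim e^{-2\kappa s}\gamma_j(x)$ for $s\geq0$. Thus there are points $x_j$ with $\gamma_j(x_j)=1$, and $|x_j|\lesssim1+|\log\gamma_j(0)|$. Together with (a), this gives
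\begin{equation}\label{decay}
|Q(x)|\lesssim\beta(x):=\|\Gamma^{1/2}(I+\Gamma)^{-1}\|\lesssim\sum_{j=1}^Ne^{-\kappa|x-x_j|}.
\end{equation}
In particular $\|\beta\|_{L^2}\lesssim1$.

\begin{prop}\label{near}
Let $q$ and $p$ be as in Lemma \ref{removal}, with the zeros of $p$ in $Z$. If $\varepsilon^2=\|q\|^2-I_0[p]$ is sufficiently small, then $\dist_{L^2}(q,\M_p)\lesssim\varepsilon$.
\end{prop}

\begin{proof}
Take $q_0$ and $\Psi$ from Lemma \ref{removal}, so that $\|q_0\|=\varepsilon$. For $\Im\lambda<-\kappa/2$, define a $(d+1)\times(d+1)$ block matrix $U(x,\lambda)$ by
\begin{align*}
U_{11}&=I+\int_{-\infty}^xq_0U_{21}\,dy,&U_{12}&=-\int_x^\infty e^{i\lambda(x-y)}q_0U_{22}\,dy,\\
U_{21}&=-\int_{-\infty}^xe^{-i\lambda(x-y)}q_0^*U_{11}\,dy,&U_{22}&=1-\int_{-\infty}^xq_0^*U_{12}\,dy .
\end{align*}
Let $g=e^{-\kappa|\cdot|/2}*|q_0|$. Then $\|g\|_{L^2}+\|g\|_{L^\infty}\lesssim\varepsilon$. Eliminating $U_{12}$ and $U_{21}$ gives equations for $U_{11}$ and $U_{22}$ which are contractions in $L^\infty$, with constant $O(\varepsilon^2)$. The solution is holomorphic in $\lambda$, and
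\[
\|U_{11}-I\|_*+\|U_{22}-1\|_*\lesssim\varepsilon^2,\qquad\|U_{12}\|_*+\|U_{21}\|_*\lesssim g(x).
\]
Also $\|U-I\|_*\to0$ as $x\to-\infty$.

With $E=\diag(I_d,0)$ and $\mathcal Q=\left(\begin{smallmatrix}0&q_0\\-q_0^*&0\end{smallmatrix}\right)$, we have $U'=i\lambda(EU-UE)+\mathcal QU$. Equation \eqref{linear} reads $\Psi'=(i\lambda E+\mathcal Q)\bullet\Psi$. Therefore $\Psi_0=U^{-1}\bullet\Psi$ satisfies $\Psi_0'=iE\Psi_0\Lambda^*$. Letting $x\to-\infty$, we find
\[
\Psi_0=(W_0;c^*),\qquad W_0=Ce^{ix\Lambda^*},
\]
for some $C$. Put $\Gamma=Y[W_0]$. By (c), $I+\Gamma=Y[\Psi_0]$ is comparable to $Y[\Psi]$, whose inverse tends to zero at $+\infty$. Hence $Y[C]>0$, and $Q=F(\Psi_0)$ belongs to $\M_p$.

It remains to compare $Q$ with $q-q_0=F(U\bullet\Psi_0)$. Let $U_\Delta=\diag(U_{11},U_{22})$. Since $\|UU_\Delta^{-1}-I\|_*\lesssim g$, statement (d) gives
\[
|F(U\bullet\Psi_0)-F(U_\Delta\bullet\Psi_0)|\lesssim g .
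\]
By \eqref{scalar}, $F(U_\Delta\bullet\Psi_0)=\tilde W\tilde Gc$, where
\[
\tilde W=(U_{11}/U_{22})\bullet W_0,\qquad\tilde\Gamma=Y[\tilde W],\qquad\tilde G=(I+\tilde\Gamma)^{-1}.
\]
Apply (a) and (c) to $W_0$. They show that $\|(\tilde W-W_0)\Gamma^{-1/2}\|\lesssim\varepsilon^2$, and that $\Gamma-\tilde\Gamma=\tilde\Gamma^{1/2}S\Gamma^{1/2}$ with $\|S\|\lesssim\varepsilon^2$. With $G=(I+\Gamma)^{-1}$ we obtain
\begin{align*}
\tilde W\tilde Gc-Q&=(\tilde W-W_0)Gc+\tilde W\tilde G(\Gamma-\tilde\Gamma)Gc\\
&=\big[(\tilde W-W_0)\Gamma^{-1/2}+(\tilde W\tilde\Gamma^{-1/2})(\tilde\Gamma\tilde G)S\big]\,\Gamma^{1/2}Gc .
\end{align*}
The bracket has norm $O(\varepsilon^2)$, by (a) applied to $\tilde W$. Altogether
\[
|q-Q|\lesssim|q_0|+g+\varepsilon^2\beta,
\]
and \eqref{decay} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coercive}]
Choose $Z$ so that its interior contains the zeros of all $p\in\mathcal K$, and write $\pi=\pi_p$. For fixed $\zeta$, the quotient $(\pi(\xi)^2-\pi(\zeta)^2)/(\xi-\zeta)$ is a polynomial in $\xi$ of degree $2n-1$. It therefore has the same integral against $\mu_q$ and $\mu_p$. Since $\pi$ vanishes on the support of $\mu_p$, this gives
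\[
m_q(\zeta)-m_p(\zeta)=\frac1{\pi(\zeta)^2}\int\frac{\pi(\xi)^2}{\xi-\zeta}\,d\mu_q(\xi).
\]
By \eqref{identity}, $\int\pi^2d\mu_q=\delta^2$. The zeros of $\pi$ are real, so we conclude that $|a_q-p/p^\sharp|\lesssim\delta^2$ on $\partial Z$.

Suppose $\delta$ is small. By Rouch\'e's theorem, $a_q$ has exactly $n$ zeros in $Z$. Let $p'$ be the monic polynomial with these zeros. The power sums of the zeros of $p'$ and $p$ differ by
\[
-\frac k{2\pi i}\oint_{\partial Z}\zeta^{k-1}\log(a_qp^\sharp/p)\,d\zeta=O(\delta^2).
\]
Hence $|p-p'|\lesssim\delta^2$, and $\|q\|^2-I_0[p']=I_0[p]-I_0[p']\lesssim\delta^2$. Lemma \ref{aq}(i) and Proposition \ref{near} give $Q\in\M_{p'}$ with $\|q-Q\|\lesssim\delta$.

If $\delta$ is not small, take $p'=p$ and any $Q\in\M_p$. The bound $\|q-Q\|\lesssim\delta$ is then trivial.

In both cases $q$ and $Q$ are bounded in $H^{n-1}$, since their moments $s_0,\dots,s_{2n-2}$ are bounded. We have $\|\pi_p(B_q)q\|=\delta$ and $\pi_{p'}(B_Q)Q=0$. So \eqref{elliptic} gives $\|q-Q\|_{H^n}\lesssim\delta$.
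\end{proof}

To prove Theorem \ref{sequences} we must pass from $\M_{p'}$ to $\M_p$. These sets are not compact modulo translations, and widely separated pieces of a multi-soliton may share an eigenvalue. We handle this with a degree argument.

\begin{lem}\label{continuity}
If $p_m\to p$ in $\Pol_N$ and $Q_m\in\M_{p_m}$, then $\dist_{L^2}(Q_m,\M_p)\to0$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence. Choose $Z$ with the zeros of $p$ in its interior. Let $x_j^m$ be the points in \eqref{decay}. We may assume that each of their differences either is bounded or diverges. Choose one point from each of the resulting clusters, say $y_1^m<\dots<y_r^m$. The $Q_m$ are bounded in $H^1$, so we may assume that $Q_m(\cdot+y_i^m)\to Q^i$ locally uniformly. By \eqref{decay},
\[
\Big\|Q_m-\sum_iQ^i(\cdot-y_i^m)\Big\|\to0 .
\]

Lemma \ref{aq}(ii) now gives $\prod_ia_{Q^i}=p/p^\sharp$. Let $p_i$ be the monic polynomial whose zeros are those of $a_{Q^i}$ in $\C_+$, so that $\prod p_i=p$. By the Schwarz lemma, each function $a_{Q^i}p_i^\sharp/p_i$ is bounded by one. The product of these functions is one, so each is constant, and the limit along $i\R_+$ shows that the constant is one. By \eqref{blaschke}, $Q^i\in\M_{p_i}$.

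Represent each $Q^i$ by a triangular model \eqref{triangular} and a matrix $C_i$. Keep the $C_i$ fixed and vary the diagonal entries, which together form a vector $z\in\C^N$ near some $z^0$. For $z$ in a small closed ball $\mathbb B$ about $z^0$, we obtain multi-solitons $Q^i_z$. They depend continuously on $z$ in $L^2$, by \eqref{decay} and dominated convergence. Put
\[
q_m(z)=\sum_iQ_z^i(\cdot-y_i^m),\qquad\Sigma(z)=\prod_{k=1}^N(\zeta-z_k).
\]
Shrink $\mathbb B$ so that all $z_k$ lie in the interior of $Z$, and so that $z^0$ is the only solution of $\Sigma(z)=p$ in $\mathbb B$. We regard $\Sigma$ as a holomorphic map into the space $\C^N$ of coefficients. Its Brouwer degree on $\mathbb B$ at $p$ is then positive.

By Lemma \ref{aq}(ii), $a_{q_m(z)}\to\Sigma(z)/\Sigma(z)^\sharp$ uniformly on $\mathbb B\times Z$. For large $m$, the zeros of $a_{q_m(z)}$ in $Z$ therefore define a monic polynomial $\Sigma_m(z)$ of degree $N$. It is continuous in $z$, and $\Sigma_m\to\Sigma$ uniformly on $\mathbb B$. By stability of the degree, there are $z_m\in\mathbb B$ with $\Sigma_m(z_m)=p$, and necessarily $z_m\to z^0$.

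It follows that $\|q_m(z_m)-Q_m\|\to0$, and so $\|q_m(z_m)\|^2\to I_0[p]$. Lemma \ref{aq}(i) and Proposition \ref{near} give $\dist_{L^2}(q_m(z_m),\M_p)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequences}]
We first show that $\dist_{L^2}(q_m,\M_p)\to0$. This is clear for $N=0$. For $N\geq1$, apply Theorem \ref{main} with $N$ in place of $n$, and let $p_m$ be the polynomial associated with $q_m$. By Remark \ref{hankel}, $p_m\in\Pol_N$ for large $m$, and $p_m\to p$. Hence $I_{2N}(q_m)-I_{2N}[p_m]\to0$. The claim follows from Theorem \ref{coercive} and Lemma \ref{continuity}.

Now let $\varpi(\xi)=\xi^{n-N}\pi_p(\xi)$. The moments of $\mu_{q_m}$ up to order $2n$ converge to those of $\mu_p$. So the $q_m$ are bounded in $H^n$, and
\[
\|\varpi(B_{q_m})q_m\|^2\to\int\varpi^2d\mu_p=0 .
\]
Since $\varpi(B_Q)Q=0$ for all $Q\in\M_p$, estimate \eqref{elliptic} gives convergence in $H^n$.
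\end{proof}

The $H^n$ solutions of \eqref{nls} and \eqref{mkdv} are global and conserve $I_0,\dots,I_{2n}$. Orbital stability therefore follows from the variational statements.

\begin{corr}\label{stab}
Let $p\in\Pol_N$ with $N\leq n$. Then $\M_p$ is stable in $H^n$ under these flows. If $N=n$ and $\varepsilon=\dist_{H^n}(q(0),\M_p)$ is small, then for every $t$ there are $p'\in\Pol_n$ and $Q\in\M_{p'}$ with
\[
\|q(t)-Q\|_{H^n}+|p'-p|\leq C\varepsilon .
\]
\end{corr}

\begin{proof}
The set $\M_p$ is bounded in $H^n$. So if the initial data approach $\M_p$, their conserved quantities tend to $I_j[p]$, and Theorem \ref{sequences} applies along any sequence of times. This is the first statement.

For the second, we compare the solution with the nearby waves that have its own conserved quantities, as is done for periodic waves in \cite{GH,Joh}. By \eqref{explicit}, the polynomial associated with $q(0)$ lies within $C\varepsilon$ of $p$. By \eqref{identity} and Lemma \ref{regular}, the excess satisfies $\delta\leq\|\pi_p(B_{q(0)})q(0)\|\leq C\varepsilon$. The polynomial and the excess are conserved, so Theorem \ref{coercive} applies at each time.
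\end{proof}

\section{The Modified Korteweg-de Vries Equation}

Let $d=1$ and let $q$ be real. Then $iB_q$ preserves real functions, so $\mu_q$ is even. The odd moments vanish, and by \eqref{tan} so do the odd $I_j$.

\begin{thm}\label{real}
Prescribe values of $I_0,I_2,\dots,I_{2n-2}$ that are taken by some real function in $H^n$. Then $I_{2n}$ attains its minimum among the real functions with these values. The minimizers are exactly the real elements of $\M_p$, where $p$ is given by Theorem \ref{main}.
\end{thm}

\begin{proof}
By Theorem \ref{main} we need only find a real element of $\M_p$. In the proof of Proposition \ref{square}, the space $K$ is spanned by the real functions $(iB_q)^kq$. In a real orthonormal basis of $K$, both $c$ and $i\Lambda$ are real. The choice $C=c^*$ in Definition \ref{def:ms} then gives a real $Q$.
\end{proof}

We make the case $n=2$ explicit. Here
\[
I_0=\int q^2,\qquad I_2=\int(q'^2-q^4),\qquad I_4=\int(q''^2-10q^2q'^2+2q^6).
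\]
Put $\phi(x)=\frac12\int\sgn(x-y)q(y)^2dy$. Then
\[
iB_qq=q'+\phi q,\qquad(iB_q)^2q=q''+\phi q'+\tfrac32q^3+\big(\tfrac12\phi^2-\tfrac18I_0^2\big)q .
\]
For $q\neq0$ we have $\dist(B_q^2q,K)^2=s_4-s_2^2/s_0=\|B_q^2q-(s_2/s_0)q\|^2$. Inserting the formulas of section 2 gives the following.

\begin{corr}
Every non-zero real $q\in H^2(\R)$ satisfies
\[
I_4-\frac{I_2^2}{I_0}+\frac{I_0^2I_2}{12}+\frac{I_0^5}{720}
=\int\Big(q''+\phi q'+\frac32q^3+\Big(\frac{\phi^2}2+\frac{I_2}{I_0}-\frac{I_0^2}{24}\Big)q\Big)^2dx .
\]
For any prescribed $I_0>0$ and $I_2\geq-I_0^3/12$, the minimum of $I_4$ is the value at which the left side vanishes. The minimizers are
\begin{enumerate}
\item[(i)] solitons, if $I_2=-I_0^3/12$;
\item[(ii)] two-solitons, if $-I_0^3/12<I_2<-I_0^3/48$;
\item[(iii)] double-pole solutions, if $I_2=-I_0^3/48$;
\item[(iv)] breathers, if $I_2>-I_0^3/48$.
\end{enumerate}
\end{corr}

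\begin{proof}
The constraint $I_2\geq-I_0^3/12$ says that $s_2\geq0$. If $s_2=0$, then $\dim K=1$ and $p=\zeta-iI_0/2$. If $s_2>0$, then \eqref{explicit} gives $p=\zeta^2-\frac i2I_0\zeta-s_2/s_0$, whose zeros are
\[
\frac{iI_0}4\pm\Big(\frac{I_2}{I_0}+\frac{I_0^2}{48}\Big)^{1/2}.
\]
They lie in $\C_+$. In cases (ii), (iii) and (iv) they are respectively distinct and imaginary, equal, and of the form $\pm\xi+i\eta$ with $\xi\neq0$. Each such $p$ has a model with $c$ and $i\Lambda$ real, so all of these constraints are feasible.
\end{proof}

In particular, the breathers shown to be locally stable in \cite{AM} are global minimizers of $I_4$ at fixed mass and energy.

\section{Concluding Remarks}

We have solved the constrained minimization problem for every even conserved quantity of the focusing NLS hierarchy. The answer is simpler than for the KdV equation, where the infimum can fail to be attained \cite{Lau}. Here the eigenvalues may be complex or repeated, and this freedom is exactly what is needed to match any feasible set of constraints by a multi-soliton.

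Some questions remain. Theorem \ref{sequences} gives no rate of convergence to $\M_p$, and we expect the best rate to depend on the multiplicities of the zeros of $p$. For real functions, Theorems \ref{coercive} and \ref{sequences} are stated with comparison multi-solitons that may be complex, and the degree argument in Lemma \ref{continuity} does use complex parameters. We have not determined which real minimizing sequences approach the real minimizers. Finally, it would be interesting to find an analogue of $B_q$ on the circle, where finite-gap solutions should take the place of the multi-solitons.

\end{document}
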